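# The nonperturbative continuum limit of $P(\phi)_2$ on causal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that interacting scalar quantum field theory on a sprinkled causal set has a continuum limit in 1+1 dimensions, at any coupling strength and on an arbitrarily curved causal diamond. After an intrinsic Wick renormalisation, the causal set S-operator converges almost surely, in the strong operator topology, to a deterministic continuum S-operator. The limit is unitary and causal, satisfies the nonlinear field equation in exponentiated form, and has the continuum Feynman series as its asymptotic expansion. In contrast, the smeared in-in two-point function diverges doubly exponentially at every positive coupling, although each coefficient of its terminating perturbation series converges.

## 1. Introduction

### 1.1 Previous results

Johnston and Sorkin constructed the free scalar field on a causal set [10, 11, 18]. Interactions were developed in [18, 5, 12, 2, 21]. Hawkins, Rejzner and Zalel [8] recently proved that the operator, path integral and algebraic formulations agree as formal power series on a fixed finite causal set.

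The basic test of this framework is whether it reproduces continuum quantum field theory at high sprinkling density. Jubb [12] lists comparison with the continuum and renormalisation as open directions. Albertini, Dowker, Nasiri and Zalel [2] suggest that causal sets may regularise the continuum theory.

For free fields, mean retarded propagators have the correct limit [10], and the discrete and continuum Sorkin–Johnston (SJ) states agree numerically [1]. Convergence of the spectra of sampled kernels is classical [13]. To my knowledge, no continuum limit theorem was known for an interacting causal set field theory, even to all orders of perturbation theory.

In the continuum, $P(\phi)_2$ goes back to Nelson, Glimm and Jaffe [14, 7]. Variable coefficients were treated in [6], and local S-operators were constructed in [20, 16]. These constructions rely on a Hamiltonian or a Euclidean formulation. A causal set has neither.

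### 1.2 The model

**Spacetime.** Let $M=\{x=(t,y):|t|<\min(y,\pi-y)\}$ carry the metric $\rho(x)(dt^2-dy^2)$, where $\rho$ is smooth and positive on $\overline M$. Put $d\mu=\rho\,dt\,dy$ and $\Box=\rho^{-1}(\partial_t^2-\partial_y^2)$. The null coordinates are $u=t-y\in(-\pi,0)$ and $v=t+y\in(0,\pi)$. We write $x\prec x'$ if $u<u'$ and $v<v'$.

We normalise $\mu(M)=1$, which only rescales the couplings. By reparametrising $u$ and $v$ separately, we also arrange that **each of $u,v$ is uniformly distributed under $\mu$**.

**The free field.** The commutator function is
$$T(x,x')=-\tfrac{\mathrm i}{4}\big(\operatorname{sgn}(u-u')+\operatorname{sgn}(v-v')\big).\tag{1}$$
It equals $\mathrm i/2$ if $x\prec x'$, equals $-\mathrm i/2$ if $x'\prec x$, and vanishes at spacelike separation. It defines a self-adjoint operator on $\mathfrak h=L^2(M,\mu)$. The SJ two-point function is the positive part $W=T_+$. Put $K=W^{1/2}$.

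Let $\mathcal F=\Gamma(\mathfrak h)$ be the bosonic Fock space, with vacuum $\Omega$ and number operator $\mathcal N$. Inner products are antilinear in the first slot, and $\Phi(h)=a(h)+a^*(h)$. The continuum field smeared with a real function $f$ is $\Phi(Kf)$. For a polynomial $p$, Wick ordering is defined by
$${:}p(\Phi(h)){:}=\big(e^{-\frac12\|h\|^2\partial_z^2}p\big)(\Phi(h)).$$

**Potentials.** A *potential* is a real polynomial $P(x,z)=\sum_{r=0}^d g_r(x)z^r$ of even degree $d\ge2$. We require $g_d$ to be Lipschitz and strictly positive on $\overline M$. The other coefficients must have a modulus of continuity $C\delta\log^C(2+1/\delta)$. For example, $\lambda z^4+\frac12m^2z^2+J(x)z$ is a potential for every $\lambda>0$, $m^2\in\mathbb R$ and Lipschitz $J$.

**The causal set.** Sample $N$ independent points from $\mu$, and label them $X_1,\dots,X_N$ in order of increasing $t$. Samples for different $N$ may be coupled arbitrarily. Put $\mathsf T_{ij}=T(X_i,X_j)$ and $\mathsf W=\mathsf T_+$. The causal set SJ fields are
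$$\phi_i=\Phi(h_i),\qquad h_i=\iota_N\mathsf W^{1/2}\delta_i .$$
Here $\iota_N:\mathbb C^N\to\mathfrak h$ is an isometry, specified in Section 3. It only places the Fock space of the causal set inside $\mathcal F$, and no causal set amplitude depends on it.

The S-operator and Heisenberg fields are those of [2, 8], with a Wick-ordered interaction:
$$A_i=\tfrac1N{:}P(X_i,\phi_i){:},\qquad U_i=e^{-\mathrm iA_i}\cdots e^{-\mathrm iA_1},\qquad S_N(P)=U_N,\qquad \phi^H_i=U_{i-1}^*\phi_iU_{i-1}.$$
The exponentials are defined by the spectral theorem. Factors at unrelated points commute, so every labelling compatible with $\prec$ gives the same operators. The counterterms depend only on the causal order; for instance ${:}\phi_i^4{:}=\phi_i^4-6\mathsf W_{ii}\phi_i^2+3\mathsf W_{ii}^2$.

### 1.3 Results

**Theorem 1 (continuum limit).** For every potential $P$ there is a deterministic unitary $S(P)$ on $\mathcal F$ such that, almost surely, for all $P$,
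$$S_N(P)\to S(P)\quad\text{and}\quad S_N(P)^*\to S(P)^*\qquad\text{strongly.}$$
There are a dense subspace $\mathcal D\ni\Omega$ and an exponent $c=c(d)>0$ such that $\|(S_N(P)-S(P))\Psi\|=O(N^{-c})$ for $\Psi\in\mathcal D$.

The operator $S(P)$ is the continuum time-ordered exponential of $-\mathrm i\int_M{:}P(x,\phi(x)){:}\,d\mu$: it is also the strong limit of time-ordered Riemann products of the frequency-cutoff continuum field (Section 4).

In particular, for Lipschitz sources $J_\pm$, the Schwinger–Keldysh generating functional
$$Z_N(J_-,J_+)=\big\langle S_N(P+J_-z)\Omega,\ S_N(P+J_+z)\Omega\big\rangle$$
converges almost surely at a power rate. This is the Fourier transform of the interacting decoherence functional of [18, 2, 8].

**Theorem 2 (properties of the limit).**

(a) *Causality.* Let $F,G$ be real polynomials in $z$ of degree less than $d$ with Lipschitz coefficients. If the spacetime support of $F$ does not meet the causal past of that of $G$, then
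$$S(P+F+G)=S(P+F)S(P)^*S(P+G).$$
Hence the interacting observables $S(P)^*S(P+F)$ commute at spacelike separation.

(b) *Field equation.* For real $\psi\in C_c^\infty(M)$, put $P^\psi(x,z)=P(x,z+\psi(x))+(z+\frac12\psi(x))\Box\psi(x)$. Then $S(P^\psi)=S(P)$.

(c) *Perturbation theory.* For $\Psi\in\mathcal D$, the Taylor coefficients in $\lambda$ of $S_N(\lambda P)\Psi$ converge almost surely to the terms $S^{(j)}\Psi$ of the continuum Feynman–Dyson series. For every $r$,
$$S(\lambda P)\Psi=\sum_{j<r}\lambda^jS^{(j)}\Psi+O(\lambda^r)\qquad(\lambda\downarrow0).$$

Parts (a) and (b) have the form of the relations by which Buchholz and Fredenhagen define an interacting theory [4]. Part (b) is the exponentiated form of $\Box\phi+P'(\phi)=0$.

These theorems concern bounded observables. For unbounded observables the corresponding statement is false.

**Theorem 3 (divergence of in-in moments).** Let $d\geq4$, and let $O\subset M$ be a nonempty open rectangle in the coordinates $(u,v)$. For the potential $\lambda P$, put
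$$\Gamma_N(\lambda)=N^{-2}\sum_{X_i,X_j\in O}\langle\Omega,\phi_i^H\phi_j^H\Omega\rangle .$$
This is a polynomial in $\lambda$. Almost surely each of its coefficients converges as $N\to\infty$. Nevertheless there is $c>0$ such that, almost surely, for every $\lambda>0$ and all sufficiently large $N$,
$$\Gamma_N(\lambda)\ge\exp\exp(c\sqrt N).$$

So summing the terminating in-in series of [2] does not commute with taking the continuum limit.

**Scope.** The results are two-dimensional. The incoming representation is the massless SJ representation, and a mass term is part of $P$. The exponent in Theorem 1 is not optimised.

**Method.** We use the stability-plus-consistency principle of numerical analysis. Unitarity gives stability, so consistency need only be checked along a regular approximate solution of the *continuum* dynamics. No energy estimate on the causal set is required. As in Nelson's argument [14], ultraviolet losses are logarithmic while approximation errors decay as powers.

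## 2. A universality theorem

A *scheme* consists, for each large integer $n$, of:

- a finite measurable partition $(D_i)$ of $M$;
- points $x_i\in M$, labelled so that $t(x_i)$ is nondecreasing;
- vectors $h_i\in\mathfrak h$ and real polynomials $P_i$ of degree at most $d$.

For $x\in D_i$ write $\hat x=x_i$ and $k_n(x)=h_i$. Define $K_nf=\int f(x)k_n(x)\,d\mu(x)$. The scheme is *admissible for $P$* if there are $\gamma\in(0,\frac12]$ and $C$ such that, for all large $n$:

- **(A1)** $\mu\{|x-\hat x|>n^{-\gamma}\}\le n^{-\gamma}$, and all coefficients of $P_i-P(x_i,\cdot)$ have modulus at most $n^{-\gamma}$.
- **(A2)** $\|K_n-K\|\le n^{-\gamma}$.
- **(A3)** $\max_i\|h_i\|\le(\log n)^C$.

For $\lambda\in(0,1]$, let $S_n$ be the product of the unitaries $\exp(-\mathrm i\lambda\mu(D_i){:}P_i(\Phi(h_i)){:})$, with later factors on the left.

**Theorem 4.** There is a unitary $S(\lambda P)$ such that $S_n\to S(\lambda P)$ and $S_n^*\to S(\lambda P)^*$ strongly, for every admissible scheme. On each $\Psi\in\mathcal D$ the error is $O(n^{-c})$, uniformly in $\lambda\in(0,1]$, where $c=c(d,\gamma)>0$.

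We write $A\lesssim B$ if $A\le(\log n)^CB$ for all large $n$. Constants may depend on $M$, $P$, $\Psi$, the scheme and fixed integer orders. They do not depend on $n$, $\lambda$, time, or the parameters $\Lambda,\delta$ introduced below.

Put $\|\chi\|_r=\|(\mathcal N+1)^{r/2}\chi\|$, so that
$$\|\Phi(h)\chi\|_r\le C_r\|h\|\,\|\chi\|_{r+1}.\tag{2}$$

**Lemma 5.** Let $k_1,k_2:M\to\mathfrak h$ be measurable and bounded in norm by $b\ge1$. Put $\mathcal K_\nu f=\int fk_\nu\,d\mu$. For functions $|w_1|,|w_2|\le1$,
$$\Big\|\int\big(w_1{:}\Phi(k_1)^r{:}-w_2{:}\Phi(k_2)^r{:}\big)d\mu\;\chi\Big\|\le C_rb^r\big(\|w_1-w_2\|_{L^1}+\|\mathcal K_1-\mathcal K_2\|^{1/2}\big)\|\chi\|_r .$$

*Proof.* By (2) we may assume $w_1=w_2=w$. Expand ${:}\Phi(k)^r{:}=\sum_j\binom rja^*(k)^ja(k)^{r-j}$. By the standard number estimate, a normally ordered monomial of degree $r$, applied to $\chi$, is bounded by $C_r\|\chi\|_r$ times the Hilbert–Schmidt norm of its kernel. For the difference of the two $j$th monomials, the square of this norm is
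$$\sum_{\nu,\nu'=1}^2(-1)^{\nu+\nu'}\iint w(x)w(x')\,Z_{\nu\nu'}^{\,j}\,\overline{Z_{\nu\nu'}}^{\,r-j}\,d\mu\,d\mu .$$
Here $Z_{\nu\nu'}(x,x')=\langle k_\nu(x),k_{\nu'}(x')\rangle$ is the kernel of $\mathcal K_\nu^*\mathcal K_{\nu'}$.

These four kernels are bounded by $b^2$. Since $\|\mathcal K_\nu\|_{HS}\le b$, they differ in $L^2$ by at most $2b\|\mathcal K_1-\mathcal K_2\|$. The sum is therefore at most $C_rb^{2r}\|\mathcal K_1-\mathcal K_2\|$. ∎

**Lemma 6.** Let each of $A_1,\dots,A_m$ be a real polynomial of degree at most $d$ in a single field operator, and let $\|\chi\|_{rd}<\infty$. Then $e^{-\mathrm iA_m}\cdots e^{-\mathrm iA_1}\chi$ differs from its Taylor expansion through order $r-1$ in the $A_i$ by at most $\sum_{i_1\le\dots\le i_r}\|A_{i_r}\cdots A_{i_1}\chi\|$.

*Proof.* The product is the propagator $U(m,0)$ of the Hamiltonian $A(s)=A_{\lceil s\rceil}$. Iterate the identity $U(m,s_0)\xi=\xi-\mathrm i\int_{s_0}^mU(m,s)A(s)\xi\,ds$ a total of $r$ times. In the remainder the propagator stands on the far left, and it is unitary. ∎

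## 3. Sprinklings are admissible

The main point is a uniform bound on the coincidence limit of the discrete SJ function.

**Proposition 7.** Almost surely, $\max_i\mathsf W_{ii}\le C\log N$ for all large $N$.

*Proof.* Since $\mathsf T_{ii}=0$, the spectral theorem gives
$$\mathsf W_{ii}=\tfrac12|\mathsf T|_{ii}=\frac1\pi\int_0^\infty m_i(s)\,ds,$$
where
$$m_i(s)=\Big\langle\delta_i,\frac{\mathsf T^2}{\mathsf T^2+s^2}\delta_i\Big\rangle=\min_{\zeta\in\mathbb C^N}\big(\|\zeta\|^2+s^{-2}\|\mathsf T(\delta_i-\zeta)\|^2\big).\tag{3}$$
This is the variational formula familiar from ridge leverage scores. The choices $\zeta=\delta_i$ and $\zeta=0$ give $m_i(s)\le\min(1,N/s^2)$. It remains to show that $m_i(s)\le C/s$ for $C_0\log N\le s\le N$.

Let $q\le N/(C_0\log N)$ be a positive integer. Cut $M$ into $q$ equal $u$-strips, and also into $q$ equal $v$-strips. If $X_j$ lies in $u$-strip $a$ and $v$-strip $b$, put $z_j=\delta_a\oplus\delta_b$. These vectors lie in
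$$\mathcal V=\Big\{\alpha\oplus\alpha'\in\mathbb R^q\oplus\mathbb R^q:\ \sum_a\alpha_a=\sum_b\alpha'_b\Big\}.$$
Since $\rho$ is bounded below, the vector $z$ of a $\mu$-random point satisfies, on $\mathcal V$,
$$\mathbb E\langle z,\alpha\oplus\alpha'\rangle^2\ge \frac c{q^2}\sum_{a,b}(\alpha_a+\alpha'_b)^2\ge\frac cq\big(|\alpha|^2+|\alpha'|^2\big).$$

We use the matrix Chernoff inequality [19]. If a sum of independent positive $m\times m$ matrices, each of norm at most $R$, has expectation at least $\nu$, then the sum is at least $\nu/2$ except with probability $me^{-\nu/(8R)}$.

Take $C_0$ large. Together with the scalar Chernoff bound, this shows that, with probability at least $1-N^{-2}$, for all the above $q$:

- $\Sigma:=\sum_jz_jz_j^{\mathsf t}\ge cN/q$ on $\mathcal V$;
- every strip contains at most $2N/q$ points.

By Borel–Cantelli, both statements hold almost surely for all large $N$.

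Fix $i$ and put $\zeta_j=\langle z_j,\Sigma^{-1}z_i\rangle$. Then
$$\|\zeta\|^2=\langle z_i,\Sigma^{-1}z_i\rangle\le Cq/N,\qquad\sum_j\zeta_jz_j=z_i.$$
The second identity says that $\delta_i-\zeta$ sums to zero on every strip.

On such a vector, the matrix $(\operatorname{sgn}(u_l-u_j))_{l,j}$ acts as its block diagonal part $\mathsf B$, whose blocks are the $u$-strips. We have $\|\mathsf B\delta_i\|^2\le2N/q$ and $\|\mathsf B\|\le2N/q$. Hence $\|\mathsf B(\delta_i-\zeta)\|^2\le CN/q$. The same holds for $v$, so (1) gives $\|\mathsf T(\delta_i-\zeta)\|^2\le CN/q$. Taking $q=\lfloor N/s\rfloor$ in (3) yields $m_i(s)\le C/s$. ∎

We now choose the cells and the isometry $\iota_N$. Divide $M$ into a grid of $\lceil N^{1/4}\rceil^2$ equal $(u,v)$-squares $Q$. By Bernstein's inequality and Borel–Cantelli, almost surely for large $N$ all occupation numbers satisfy $|N_Q-N\mu(Q)|\le N^{1/3}$.

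In each $Q$, give $\min(N_Q,\lfloor N\mu(Q)\rfloor)$ of its points disjoint cells $D_i\subset Q$ of measure $1/N$. The rest of $M$ has measure $O(N^{-1/6})$. Divide it into cells of measure $1/N$ for the remaining points. Set
$$x_i=X_i,\qquad P_i=P(X_i,\cdot),\qquad\iota_N\delta_i=\sqrt N\,1_{D_i}.$$

The operator $T_N=N^{-1}\iota_N\mathsf T\iota_N^*$ has kernel $T(\hat x,\hat x')$. This differs from $T(x,x')$ only if one of $x,x'$ lies in the leftover set, or both lie in the same row or column of the grid. Thus $\|T_N-T\|_{HS}^2=O(N^{-1/6})$.

Moreover $K_N=N^{-1/2}\iota_N\mathsf W^{1/2}\iota_N^*=(T_N)_+^{1/2}$. The positive part is a contraction in Hilbert–Schmidt norm, because it is the nearest-point projection onto a convex cone. Using $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$ for $A,B\geq 0$, we get $\|K_N-K\|=O(N^{-1/24})$.

So **almost surely the sprinkling is admissible for every $P$, with $\gamma=1/25$**. Theorem 1 therefore follows from Theorem 4 and the cutoff scheme of Section 4.

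Two further consequences are immediate. First, $T_N\to T$ in norm, so the spectral subspaces of SJ modes converge, and Theorem 1 applies to amplitudes between SJ particle states. Second, a Poisson sprinkling of density $\varrho$, with weights $1/\varrho$, is covered too. The ratio $N/\varrho=1+O(N^{-1/3})$ is a perturbation of the $P_i$ allowed by (A1).

## 4. The continuum SJ state has finite energy

In a flat diamond the SJ state resembles the vacuum between two mirrors [1], although it is not Hadamard at the boundary [22]. We need a quantitative comparison that holds for every $\rho$.

For $k\in\mathbb Z\setminus\{0\}$ let
$$e_k=\pi^{-1/2}e^{-\mathrm ikt}\sin ky=\frac{e^{-\mathrm iku}-e^{-\mathrm ikv}}{2\mathrm i\sqrt\pi}.$$
The boundedly convergent series $\sum_{k\ne0}k^{-1}e^{-\mathrm ik\theta}=-\mathrm i(\pi\operatorname{sgn}\theta-\theta)$, valid for $|\theta|<2\pi$, gives
$$T(x,x')=\sum_{k\neq0}k^{-1}e_k(x)\overline{e_k(x')}.\tag{4}$$
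Thus $T=LD^{-1}L^*$, where $L\delta_k=e_k$ and $D\delta_k=k\delta_k$ on $\ell^2(\mathbb Z\setminus\{0\})$. Let $W_0$ be the part of the sum (4) with $k>0$. It is the two-point function of the Dirichlet vacuum.

**Lemma 8.** The operator $Q=L^*L$ is bounded and boundedly invertible, and $W=W_0+LYL^*$ with
$$|Y_{kl}|\le C\,\frac{\log(|k|+|l|)}{|kl|\,(|k|+|l|)}.\tag{5}$$

*Proof.* If $F$ has mean zero on $(-\pi,\pi)$, then
$$\int_{-\pi}^0\!\int_0^\pi|F(u)-F(v)|^2\,dv\,du=\pi\|F\|_{L^2}^2+2\Big|\int_0^\pi F\Big|^2 .$$
Hence $c\le Q\le C$. Since $u$ and $v$ are uniformly distributed, $Q=\frac1{2\pi}+B$, where
$$B_{kl}=-\frac1{4\pi}\int\big(e^{\mathrm iku-\mathrm ilv}+e^{\mathrm ikv-\mathrm ilu}\big)\,d\mu .$$
One integration by parts in each variable gives $|B_{kl}|\le C/|kl|$, and so $\|B\delta_k\|\le C/|k|$.

For $s>0$ put $G_s=(D-\mathrm isQ)^{-1}$ and $G_s^0=(D-\mathrm is/2\pi)^{-1}$. Then $\|G_s\|\le C/s$ and $T(1-\mathrm isT)^{-1}=LG_sL^*$. By the spectral theorem,
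$$|T|=\frac2\pi\int_0^\infty L(\operatorname{Im}G_s)L^*\,\frac{ds}s,\qquad|D|^{-1}=\frac2\pi\int_0^\infty\operatorname{Im}G^0_s\,\frac{ds}s .$$
So we may take $Y=\frac1\pi\int_0^\infty\operatorname{Im}(G_s-G_s^0)\,ds/s$. The resolvent identity $G_s-G^0_s=G^0_s(\mathrm isB-s^2BG_sB)G^0_s$ gives
$$|(G_s-G^0_s)_{kl}|\le\frac{Cs}{|kl|(|k|+s)(|l|+s)}.$$
Integrating proves (5). ∎

For real $f$ define $K_0f=(k^{-1/2}\langle e_k,f\rangle)_{k\ge1}\in\ell^2(\mathbb N)$, and set $\beta K_0f=Kf$. The vectors $c=K_0f$ are dense, because $L^*$ is onto and $e_{-k}=-\overline{e_k}$. With the convention $c_{-k}=-\overline{c_k}$, Lemma 8 gives
$$\|\beta c\|^2=\|c\|^2+\sum_{k,l\ne0}\sqrt{|kl|}\,Y_{kl}\,\overline{c_k}c_l .\tag{6}$$
The matrix in (6) is bounded entrywise by $C\alpha_{|k||l|}$, where
$$\alpha_{kl}=\frac{\log(k+l)}{\sqrt{kl}\,(k+l)},\qquad\sum_{k,l\ge1}k\,\alpha_{kl}^2<\infty.\tag{7}$$
Therefore $\beta$ is well defined and extends to a bounded real-linear map. With $\mathcal A=\beta^{\mathsf t}\beta$ (real transpose), $\mathcal A-1$ is Hilbert–Schmidt.

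The map $\beta$ preserves $\operatorname{Im}\langle\cdot,\cdot\rangle$, since $W$ and $W_0$ have the same commutator. It is therefore bounded below. Its range is $\mathfrak h_1=\overline{\operatorname{Ran}W}$, because $K(f+\bar f)=Kf$ for $f\in\mathfrak h_1$.

Shale's theorem [17] states that a bounded invertible symplectic map with $\beta^{\mathsf t}\beta-1$ Hilbert–Schmidt is unitarily implemented between the Fock representations. We may thus identify
$$\mathcal F=\Gamma(\ell^2(\mathbb N))\otimes\Gamma(\ker W),\qquad\Phi(\beta c)=\sum_k(\overline{c_k}b_k+c_kb_k^*),$$
where the $b_k$ are the annihilation operators of the first factor. Put
$$\mathcal N_0=\sum_kb_k^*b_k,\qquad H_0=\sum_kk\,b_k^*b_k.$$

On the first factor, $\mathcal N$ and $\mathcal N_0$ are each quadratic in the other's ladder operators, with bounded number-conserving part and Hilbert–Schmidt pair terms. Consequently the graph norms of $\mathcal N^r$ and $\mathcal N_0^r$ are equivalent there for every $r$. This is a standard fact about Bogoliubov transformations; see for example [3].

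Symplecticity gives $\mathcal A^{-1}=\mathrm i^{-1}\mathcal A\,\mathrm i$. Hence
$$4\|b_k\Omega\|^2=\|\beta\delta_k\|^2+\|\beta(\mathrm i\delta_k)\|^2-2=\|\mathcal A^{-1/2}(\mathcal A-1)\delta_k\|^2\le C\sum_l\alpha_{kl}^2 .$$
By (7), $\Omega\in D(H_0^{1/2})$.

Define $\mathcal D$ as the span of the vectors $\Psi_1\otimes\Psi_2$, where $\Psi_1\in D(H_0^{1/2})\cap\bigcap_rD(\mathcal N_0^r)$ and $\Psi_2$ has finitely many particles. It is dense and contains $\Omega$.

**The continuum cutoff scheme.** Take a grid of mesh $1/n$, with a point $x_i$ in each cell, and put $P_i=P(x_i,\cdot)$. Let
$$h_i=\beta\Big(\big(k^{-1/2}\overline{e_k(x_i)}\,1_{k\le\sqrt n}\big)_{k\geq1}\Big).$$
Then $\Phi(h_i)$ is the continuum field at $x_i$ with frequencies above $\sqrt n$ removed. We have $\|h_i\|^2=O(\log n)$. The cutoff contributes $O(n^{-1/4})$ to $\|K_n-K\|$, and the mesh contributes $O(n^{-1/2})$. So this scheme is admissible. Its operators $S_n$ are the Riemann products of Theorem 1.

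*Remark.* By (5), $(W-W_0)(x,x)$ has modulus of continuity $C\delta\log^3(2+1/\delta)$. Continuum interactions that are Wick ordered with respect to the Dirichlet vacuum therefore also belong to our class of potentials.

## 5. Regular approximate solutions in the continuum

### 5.1 A regularisation that preserves commutativity

Put $a=\pi/n$, $\epsilon=a/n$ and $y_j=(j-\frac12)a$ for $1\le j\le n$. Fix a smooth even probability density $\eta$ supported in $(-\frac12,\frac12)$, and let $\hat\eta(\xi)=\int\eta(y)\cos(\xi y)\,dy$. Define
$$c_j(t)_k=k^{-1/2}\hat\eta(\epsilon k)\,\overline{e_k(t,y_j)},\qquad\varphi_j(t)=\Phi(\beta c_j(t))=e^{\mathrm itH_0}\varphi_j(0)e^{-\mathrm itH_0}.$$
Thus $\varphi_j(t)$ is the field averaged over a spatial segment of length $\epsilon$ centred at $(t,y_j)$.

With $\kappa_k=k^{-1/2}|\hat\eta(\epsilon k)|$, we have $|c_j(t)_k|\le\kappa_k$ and $\sum_k\kappa_k^2\le C\log n$. By (6), the variance $\sigma_j(t)=\|\beta c_j(t)\|^2$ satisfies
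$$\sigma_j\le C\log n,\qquad|\dot\sigma_j|\le C\sum_{k,l\geq 1}(k+l)\alpha_{kl}\kappa_k\kappa_l\le C\log^3n.\tag{8}$$

Give each worldline $y=y_j$ a clock that runs only inside the diamond:
$$\tau_j=(1-\tfrac1n)\min(y_j,\pi-y_j),\qquad t_j(s)=\max(-\tau_j,\min(s,\tau_j)).$$
The open segments at the times $t_j(s)$ lie in $M$. For $j\ne l$,
$$|t_j(s)-t_l(s)|\le|\tau_j-\tau_l|\le|y_j-y_l|-\epsilon .$$
So these segments are mutually spacelike. By (1) and (4),
$$\text{for each fixed }s,\text{ the operators }\varphi_j(t_j(s)),\ 1\le j\le n,\text{ commute strongly.}\tag{9}$$

Let $y_{j(y)}$ be the point $y_j$ nearest to $y$. For $x=(t,y)\in M$ put $k'(x)=\beta c_{j(y)}(t)$, and let $K'f=\int fk'\,d\mu$. We claim that
$$\|K'-K\|\le Cn^{-1/2}.\tag{10}$$
It suffices to consider real $f$. Put $f_k(y)=\int f\rho\,e^{\mathrm ikt}dt$. The $k$th component of $\beta^{-1}(K'-K)f$ is
$$(\pi k)^{-1/2}\int_0^\pi\big(\hat\eta(\epsilon k)\sin ky_{j(y)}-\sin ky\big)f_k(y)\,dy .$$
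The factor multiplying $f_k$ is at most $Ck^{-1/2}\min(1,ka)\le Ca^{1/2}$. Bessel's inequality gives $\sum_k\|f_k\|_{L^2}^2\le C\|f\|^2$, and (10) follows.

Finally define
$$V'(s)=\int_{\{y\,:\,x=(s,y)\in M\}}{:}P(x,\Phi(k'(x))){:}\;\rho(x)\,dy .$$

**Proposition 9.** Let $\Psi\in\mathcal D$, $s_*\in\{\pm\pi/2\}$, $\lambda\in(0,1]$ and $1\le\Lambda\le n^{1/(2d+1)}$. There is a continuous, piecewise $C^1$ path $\chi:[-\frac\pi2,\frac\pi2]\to\mathcal F$ with
$$\|\chi(s_*)-\Psi\|\lesssim\Lambda^{-1/2},\qquad\|\mathrm i\dot\chi(s)-\lambda V'(s)\chi(s)\|\lesssim\Lambda^{-1/2},\qquad\|\chi(s)\|_{2d}\lesssim\Lambda^{2d}.$$

The proof occupies the rest of this section. By linearity we may take $\Psi$ to be a product vector. Its second factor is a spectator, which we drop.

### 5.2 A bounded interaction

Mollify the coefficients $g_r$ at scale $1/n$, and call the resulting potential $P^{(n)}$. Each coefficient changes by $\lesssim1/n$ and has first derivatives $\lesssim1$. The leading coefficient has uniformly bounded first derivatives and stays between two positive constants. For $|t|\le\tau_j$ let
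$$p_j(t,z)=\rho(t,y_j)\,e^{-\frac12\sigma_j(t)\partial_z^2}P^{(n)}((t,y_j),z).$$

By (8), the lower coefficients of $p_j$ and their $t$-derivatives are $\lesssim1$. Young's inequality therefore provides a constant $B_n$, a fixed power of $\log n$, such that $\tilde p_j=p_j+B_n$ satisfies
$$\tilde p_j\ge1,\qquad|\partial_t\tilde p_j|+|\partial_z^r\tilde p_j|\le C_r\,\tilde p_j .$$
It is essential that $C_r$ does not depend on $n$.

Let $\theta(w)=w/(1+w/n)$ and $f_j=\lambda a\,\theta(\tilde p_j)$. For $w>0$ we have $|w^r\theta^{(r)}(w)|\le r!\,\theta(w)$. The chain rule then gives
$$0<f_j\le\pi,\qquad|\partial_tf_j|+|\partial_z^rf_j|\le C_rf_j,\qquad|f_j-\lambda a\tilde p_j|\le a\tilde p_j^2/n.\tag{11}$$
Define $F_j(t)=f_j(t,\varphi_j(t))$ and
$$V(s)=\sum_{j:\,|s|<\tau_j}F_j(s),\qquad E(s)=1+H_0+\sum_{j=1}^nF_j(t_j(s)).$$
Let $U(s)$ solve $\mathrm i\dot U=VU$ with $U(s_*)=1$. The energy $E(s)$ includes the worldlines whose clocks are stopped. This removes the boundary terms that the null boundary of $M$ would otherwise produce.

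*Domains.* Up to a constant, $f_j(t,\cdot)$ is integrable together with all its derivatives. So $F_j(t)$ is a constant plus an integral of Weyl operators $e^{\mathrm i\xi\varphi_j(t)}$ against a rapidly decreasing weight. Since $c_j(t)$ is a rapidly decreasing sequence, these Weyl operators act strongly continuously on $D(H_0)$ and on each $D(\mathcal N_0^{r/2})$, with norms polynomial in $\xi$.

Hence $F_j(t)$ preserves these domains, and so do the operators obtained from $z$-derivatives of $f_j$. The Dyson series for $U(s)$ converges in the graph norm of $H_0$. We use these facts only qualitatively, at fixed $n$.

### 5.3 The energy estimate

Put $Z(s)=\sum_{j:|s|<\tau_j}(\partial_tf_j)(s,\varphi_j(s))$. On $D(H_0)$ we have $\dot E=\mathrm i[H_0,V]+Z$. By (9), $[V,E]=[V,H_0]$. Therefore $\hat E=U^*EU$ satisfies
$$\frac{d}{ds}\hat E=U^*\big(\dot E+\mathrm i[V,E]\big)U=U^*ZU=:\hat Z .$$
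The operator $\hat Z$ is bounded, and (11) gives $\pm\hat Z\le C\hat E$. By Gronwall's inequality and (2),
$$\|\hat E(s)^{1/2}\Psi\|\le C\|E(s_*)^{1/2}\Psi\|\lesssim1.\tag{12}$$

### 5.4 Powers of the energy control powers of the particle number

We adapt Rosen's pull-through argument [15]. Fix $s$ and write $E=E(s)=1+H_0+F$. We claim that, for every integer $r\geq0$,
$$\|(\mathcal N_0+1)^{(r+1)/2}E^{-1}\psi\|\lesssim\|(\mathcal N_0+1)^{r/2}\psi\|.\tag{13}$$

Let $\xi=E^{-1}\psi$. Iterating $\xi=(1+H_0)^{-1}(\psi-F\xi)$ shows that $(1+H_0)\xi\in D(\mathcal N_0^{r/2})$. This justifies the commutations below.

Fix modes $k_1,\dots,k_r$. For $I\subset\{1,\dots,r\}$, suppressing the times $t_j(s)$, put
$$b_I=\prod_{i\in I}b_{k_i},\qquad\kappa_I=\prod_{i\in I}\kappa_{k_i},\qquad F_I=\sum_j\Big(\prod_{i\in I}(c_j)_{k_i}\Big)(\partial_z^{|I|}f_j)(\varphi_j).$$
By (11) and Cauchy–Schwarz, $\|E^{-1/2}F_IE^{-1/2}\|\le C\kappa_I$. Commuting $b_I$ through $E$ gives
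$$\Big(E+\sum_{i\in I}k_i\Big)b_I\xi=b_I\psi-\sum_{\emptyset\ne I'\subset I}F_{I'}\,b_{I\setminus I'}\xi .$$
Pairing with $b_I\xi$, we obtain
$$\|E^{1/2}b_I\xi\|\le\|b_I\psi\|+C\sum_{\emptyset\ne I'\subset I}\kappa_{I'}\|E^{1/2}b_{I\setminus I'}\xi\|.$$
By induction on $|I|$,
$$\|E^{1/2}b_I\xi\|\le C\sum_{I'\subset I}\kappa_{I\setminus I'}\|b_{I'}\psi\|.$$

Take $I=\{1,\dots,r\}$, square, and sum over $k_1,\dots,k_r$. The sum of $\|b_{I'}\psi\|^2$ over the modes indexed by $I'$ is the factorial moment of $\mathcal N_0$ of order $|I'|$. Since $\sum_k\kappa_k^2\lesssim1$, the right side is $\lesssim\|(\mathcal N_0+1)^{r/2}\psi\|^2$. Since $E\ge\mathcal N_0$, the left side dominates the factorial moment of order $r+1$ in $\xi$. Together with $\|\xi\|\le\|\psi\|$, this proves (13).

Iterating (13) gives $\|(\mathcal N_0+1)^dE^{-2d}\|\lesssim1$. Hence
$$\|(\mathcal N_0+1)^d(1+E/\Lambda)^{-2d}\|\lesssim\Lambda^{2d}.\tag{14}$$

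### 5.5 Proof of Proposition 9

Let $R(s)=(1+\hat E(s)/\Lambda)^{-1}$. Define a phase by $\vartheta(s_*)=0$ and $\dot\vartheta=\lambda aB_n\,\#\{j:|s|<\tau_j\}$. Set
$$\chi(s)=e^{\mathrm i\vartheta(s)}U(s)R(s)^{2d}\Psi=e^{\mathrm i\vartheta(s)}(1+E(s)/\Lambda)^{-2d}U(s)\Psi .$$

The third estimate of the proposition follows from (14) and the equivalence of the two number operators. The first follows from (12), since $\|(1-R^{2d})\Psi\|\le2d\,\Lambda^{-1/2}\|\hat E^{1/2}\Psi\|$.

For the second, note that $\dot R=-\Lambda^{-1}R\hat ZR$, that $\|\hat E^{-1/2}\hat Z\hat E^{-1/2}\|\le C$, and that $\|\hat E^{1/2}R\|\le\Lambda^{1/2}$. Thus
$$\|\mathrm i\dot\chi-(V-\dot\vartheta)\chi\|=\Big\|\frac d{ds}R^{2d}\Psi\Big\|\le C\Lambda^{-1/2}\|\hat E^{1/2}\Psi\|\lesssim\Lambda^{-1/2}.$$

By (11) and (2), replacing $V-\dot\vartheta$ by $\lambda a\sum_{j:|s|<\tau_j}p_j(s,\varphi_j(s))$ costs $\lesssim n^{-1}\|\chi\|_{2d}$. This last operator is built from the same fields as $\lambda V'(s)$. Its coefficients differ by $\lesssim1/n$, and its range of integration in $y$ differs by a set of length $O(1/n)$. So replacing it by $\lambda V'(s)$ costs $\lesssim n^{-1}\|\chi\|_{d}$. Both errors are $\lesssim\Lambda^{2d}/n\le\Lambda^{-1}$. ∎

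## 6. Proof of Theorem 4

Consider an admissible scheme at any level $m$ with $n\le m\le2n$. Take $\chi$ from Proposition 9, with $\Lambda=n^{\gamma/(12d+3)}$. Divide $[-\frac\pi2,\frac\pi2]$ into half-open intervals $\mathcal I_l$, with endpoints $s_l,s_{l+1}$, of equal length $\delta\asymp n^{-\gamma/3}$.

Write $A_i=\lambda\mu(D_i){:}P_i(\Phi(h_i)){:}$. Let $S_{m,l}$ be the ordered product of the $e^{-\mathrm iA_i}$ with $t(x_i)\in\mathcal I_l$, and let $\mathbf A_l$ be the sum of these $A_i$. We make three estimates.

*The discrete step.* By (A1), the cells in question have total measure $O(\delta)$. Lemma 6 with $r=2$, together with (2) and (A3), gives
$$\|(S_{m,l}-1+\mathrm i\mathbf A_l)\chi(s_l)\|\lesssim\delta^2\Lambda^{2d}.$$

*The generators.* By (A1), the coefficient functions of $\mathbf A_l$ and of $\lambda\int_{\mathcal I_l}V'(s)\,ds$ differ by $\lesssim n^{-\gamma}$ in $L^1(\mu)$. By (A2) and (10), $\|K_m-K'\|\le Cn^{-\gamma}$. Lemma 5 gives
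$$\Big\|\Big(\mathbf A_l-\lambda\int_{\mathcal I_l}V'(s)\,ds\Big)\chi(s_l)\Big\|\lesssim n^{-\gamma/2}\Lambda^{2d}.$$

*The continuum step.* Proposition 9 and (2) imply $\|\dot\chi\|\lesssim\Lambda^{2d}$. Since $\|\xi\|_d^2\le\|\xi\|\,\|\xi\|_{2d}$, we get $\|\chi(s)-\chi(s_l)\|_d\lesssim\delta^{1/2}\Lambda^{2d}$ on $\mathcal I_l$. Therefore
$$\Big\|\chi(s_{l+1})-\chi(s_l)+\mathrm i\lambda\int_{\mathcal I_l}V'(s)\,ds\;\chi(s_l)\Big\|\lesssim\delta\Lambda^{-1/2}+\delta^{3/2}\Lambda^{2d}.$$

Adding these three estimates bounds $\|S_{m,l}\chi(s_l)-\chi(s_{l+1})\|$. The $S_{m,l}$ are unitary, so the errors of the $O(1/\delta)$ steps add without amplification:
$$\|S_m\chi(-\tfrac\pi2)-\chi(\tfrac\pi2)\|\lesssim\Lambda^{-1/2}+\Lambda^{2d}\big(\delta^{1/2}+\delta^{-1}n^{-\gamma/2}\big)\lesssim n^{-\gamma/(24d+6)}.\tag{15}$$

Choose $s_*=-\pi/2$ and $0<c<\gamma/(24d+6)$. For all $m\in[n,2n]$, the vector $S_m\Psi$ lies within $O(n^{-c})$ of the single vector $\chi(\pi/2)$. Summing over dyadic scales shows that $S_n\Psi$ converges at rate $O(n^{-c})$, uniformly in $\lambda$.

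Any two admissible schemes share a common exponent $\gamma$, and hence a common path $\chi$. So they have the same limit.

Choosing $s_*=\pi/2$ in (15) gives the convergence of $S_n^*\Psi$ in the same way. Since $\mathcal D$ is dense, $S_n$ and $S_n^*$ converge strongly on $\mathcal F$, and the limit is unitary. This proves Theorems 4 and 1. ∎

## 7. Proof of Theorem 2

**(a)** The sprinkled points in the causal past of the support of $G$ form a past-closed set, so we may label them first. This factorises each S-operator as $S_N=S_N^+S_N^-$, where $S_N^-$ does not involve $F$ and $S_N^+$ does not involve $G$. Hence
$$S_N(P+F+G)=S_N^+(P+F)S_N^-(P+G)=S_N(P+F)S_N(P)^*S_N(P+G).$$
Now take strong limits.

**(b)** Put $J=\Box\psi$ and $J_i=J(X_i)$. Integrating in $u$ and $v$ gives
$$\tfrac12\int_{x'\prec x}J\,d\mu=\tfrac12\int_{x'\succ x}J\,d\mu=\psi(x).$$
In particular $TJ=0$, so $KJ=0$. Let $\psi_i^N=\frac1{2N}\sum_{X_j\prec X_i}J_j$. By Hoeffding's inequality, almost surely $\max_i|\psi_i^N-\psi(X_i)|=O(N^{-1/3})$.

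Let $\mathcal W_i=e^{-\mathrm iJ_i\phi_i/N}\cdots e^{-\mathrm iJ_1\phi_1/N}$. The Weyl relations give
$$\mathcal W_{i-1}^*\phi_i\mathcal W_{i-1}=\phi_i-\psi_i^N,\qquad\mathcal W_N=e^{\frac{\mathrm i}{2N}\sum_iJ_i\psi_i^N}\,e^{-\mathrm i\Phi(K_N\hat J)},$$
where $\hat J(x)=J(\hat x)$. Moving all the linear factors in $S_N(P^\psi)$ to the left yields
$$S_N(P^\psi)=e^{\frac{\mathrm i}{2N}\sum_iJ_i(\psi_i^N-\psi(X_i))}\;e^{-\mathrm i\Phi(K_N\hat J)}\;\tilde S_N .$$
Here $\tilde S_N$ is formed with the polynomials $P_i(z)=P(X_i,z+\psi(X_i)-\psi_i^N)$.

The phase tends to $1$. The Weyl operator tends strongly to $1$, because $K_N\hat J\to KJ=0$. The scheme defining $\tilde S_N$ is admissible for $P$. Hence $S(P^\psi)=S(P)$.

**(c)** Let $S_N^{(j)}$ be the $j$th Taylor coefficient of $S_N(\lambda P)$. By Wick's theorem it is a finite sum of normally ordered monomials, indexed by Feynman graphs with $j$ vertices and no self-contractions.

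Let $N\le N'\le2N$. The Hilbert–Schmidt inner product of the kernels of one graph at levels $N$ and $N'$ is an integral over $M^{2j}$. Its integrand is a product of factors of three kinds:

- coefficients $g_r(\hat x)$;
- time-ordering indicators, such as $1_{t(\hat x)\ge t(\hat x')}$;
- kernels of $K_N^*K_N$, $K_N^*K_{N'}$ or $K_{N'}^*K_{N'}$, or their conjugates, evaluated at two distinct integration variables.

Each factor is $\lesssim1$. By (A1)–(A3), as in Lemma 5, each changes by $O(N^{-c})$ in $L^1$ when one level is replaced by the other. Expanding the squared norm of the difference of the two kernels, we find $\|(S_N^{(j)}-S^{(j)}_{N'})\Psi\|=O(N^{-c'})$ for some $c'>0$. So $S_N^{(j)}\Psi$ converges at a power rate.

The kernels of $K_N^*K_N$ converge to $W$ in $L^2$ at a power rate and are bounded by $C\log N$. By interpolation on dyadic scales, they converge in every $L^q$ with $q<\infty$. Hölder's inequality then identifies the limit $S^{(j)}\Psi$ with the sum of the continuum Feynman integrals.

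By Lemma 6 and the uniformity in Theorem 4, for some $c''>0$,
$$\Big\|S(\lambda P)\Psi-\sum_{j\le r}\lambda^jS^{(j)}\Psi\Big\|\le CN^{-c''}+\lambda^{r+1}(\log N)^C .$$
Choosing $N=\lceil\lambda^{-r/c''}\rceil$ makes the right side $O(\lambda^r)$. ∎

## 8. Proof of Theorem 3

Let $p_j$ now denote the polynomial with $p_j(\phi_j)=\lambda{:}P(X_j,\phi_j){:}$. Write $j\prec i$ for $X_j\prec X_i$. Conjugating $\phi_i$ by one factor of $U_{i-1}$ at a time gives the Heisenberg equation
$$\phi_i^H=\phi_i-\frac1{2N}\sum_{j\prec i}p_j'(\phi_j^H).\tag{16}$$
It holds on the Schwartz space of the finitely many SJ oscillators, which every factor preserves. Hence
$$\Gamma_N(\lambda)=\Big\|\frac1N\sum_{X_i\in O}\phi_i^H\Omega\Big\|^2$$
is a polynomial in $\lambda$.

The vector inside the norm equals $\mathrm iS_N(\lambda P)^*\,\partial_\varepsilon S_N(\lambda P+\varepsilon1_Oz)\Omega$ at $\varepsilon=0$. So the coefficients of $\Gamma_N$ are Feynman integrals without self-contractions, with extra factors $1_O(\hat x)$. They converge as in Section 7(c).

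For the lower bound we isolate the component with the largest number of particles.

*The top degree.* Let $q=d-1$, an odd integer at least $3$. Let $\ell(i)$ be the number of links in a longest chain ending at $X_i$. By induction from (16), $\phi_i^H$ is a polynomial in the free fields of degree at most $q^{\ell(i)}$. Read as a commutative polynomial, its terms of that degree are $(-1)^{\ell(i)}\Theta_i$, where $\Theta_i(z)=z_i$ for minimal $i$, and otherwise
$$\Theta_i=\frac{\lambda d}{2N}\sum_{j\prec i,\ \ell(j)=\ell(i)-1}g_d(X_j)\,\Theta_j^{\,q}.\tag{17}$$
Each $\Theta_i$ has nonnegative coefficients and involves only the variables of minimal elements.

Choose $X_{i_0}\in O$ with $\ell=\ell(i_0)$ as large as possible. Put
$$\nu=q^\ell,\qquad\Theta=\frac1N\sum_{X_i\in O,\ \ell(i)=\ell}\Theta_i.$$
The $\nu$-particle component of our vector is $\pm\Theta\big((a^*(h_j))_j\big)\Omega$. For any unit vector $e\in\mathfrak h$, pairing it with the unit vector $a^*(e)^\nu\Omega/\sqrt{\nu!}$ gives
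$$\Gamma_N(\lambda)^{1/2}\ge\sqrt{\nu!}\;|\Theta(z)|,\qquad z_j=\langle e,h_j\rangle.\tag{18}$$

*The height.* Place $\lfloor\sqrt N\rfloor$ equal rectangles corner to corner along the timelike diagonal of $O$. Each is occupied with probability bounded below, and the occupation indicators are negatively associated. Points in distinct rectangles form a chain. The Chernoff bound and Borel–Cantelli therefore give $\ell\ge c\sqrt N$ for all large $N$, almost surely.

*The choice of $e$.* Minimal elements are mutually unrelated, so the inner product is real on the real span of their vectors $h_j$. Let $e'$ be the real-orthogonal projection of $-\mathrm ih_{i_0}$ onto this span. For minimal $j$,
$$\langle e',h_j\rangle=\operatorname{Im}\langle h_j,h_{i_0}\rangle=\tfrac14\,1_{j\prec i_0}.$$
Thus $e'\neq0$, and $\|e'\|^2\le C\log N$ by Proposition 7. Take $e=e'/\|e'\|$. Then $z_j\ge0$ for all minimal $j$, and $z_j\ge1/N$ for minimal $j\prec i_0$.

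*Conclusion.* For large $N$, the coefficients in (17) are at least $N^{-2}$. Follow a longest chain ending at $i_0$. At its element of height $k$ we have $\Theta_i(z)\ge N^{-a_k}$, where $a_0=1$ and $a_{k+1}=qa_k+2$. Since $q\ge3$, we have $a_k+1\le2q^k$. Therefore $\Theta(z)\ge N^{-2\nu}$, and (18) gives
$$\Gamma_N(\lambda)\ge\nu!\,N^{-4\nu}\ge\Big(\frac{\nu}{3N^4}\Big)^{\nu}.$$
As $\nu\ge3^{c\sqrt N}$, the right side exceeds $\exp\exp(c\sqrt N)$ for large $N$. ∎

The mechanism resembles the divergence of moments of the explicit Euler scheme for stochastic equations with superlinear drift [9].
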